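\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\R{\mathbb{R}}
\def\SL{\mathrm{SL}(2,\mathbb{Z})}
\def\GL{\mathrm{GL}(2,\mathbb{Z})}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\jn{j^{nor}}

\begin{document}
\title[Optimal bounds for $j$ at real quadratics]{Values of the modular invariant at real quadratics and the sharp form of Kaneko's bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneko conjectured that the normalized cycle integrals of the modular $j$ invariant lie in a certain rectangle. We show that their imaginary part has the maximum $0.9457\ldots$, attained only in the class of the continued fraction with period $10,10,1,1,1,1$. We strengthen both bounds for the real part by optimal multiples of the imaginary part. We also compare two values in terms of partial quotients, with an optimal exponent.
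\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma=\SL$ act on the upper half-plane $\H$, and let $j(z)=\sum c_mq^m=q^{-1}+744+196884q+\cdots$ be the modular invariant. A real quadratic irrationality $w$ determines a closed geodesic $C_w$ in $\Gamma\backslash\H$. Kaneko \cite{kaneko} and Duke, Imamo\=glu and T\'oth \cite{DIT} used it to give a meaning to the ``value'' of $j$ at $w$. We work with the normalized value
$$
\jn(w):=\frac{1}{\mathrm{length}(C_w)}\int_{C_w}j(z)\,ds,
$$
where $ds$ is the hyperbolic line element. Put $\phi=(1+\sqrt5)/2$, so that $\jn(\phi)=706.3248\ldots$. Kaneko's experiments led him to the following statement.

\begin{conjecture}[Kaneko]
For every real quadratic irrationality $w$, the real part and the absolute value of $\jn(w)$ lie in $[\jn(\phi),744]$, and its imaginary part lies in $(-1,1)$.
\end{conjecture}

The bound $\Re\jn(w)\le744$ is in Theorem 1 of Bengoechea and Imamo\=glu \cite{BI}, together with the lower bound for those $w$ whose partial quotients are all very large. Bengoechea, Herrero and Imamo\=glu \cite{BHI} proved the lower bound for all $w$. Bounds for the imaginary part at Markov irrationalities were given in \cite{Ben}, and the general case is recorded as open in \cite{BHI} and \cite{Mat}. Matsusaka \cite{Mat} showed that the values, ordered by length, concentrate at $720$.

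We write $[a_1,a_2,\ldots]=a_1+1/(a_2+\cdots)$ for regular continued fractions. Our main result is the following.

\begin{thm}\label{main}
Let $w_0=[\overline{10,10,1,1,1,1}]=(503+\sqrt{321485})/106$, and let $\kappa_1=19.99\ldots$ and $\kappa_2=8.03\ldots$ be the constants defined in \eqref{kappa}. For every real quadratic irrationality $w$ we have
\begin{enumerate}
\item $\Re\jn(w)<744-\kappa_1|\Im\jn(w)|$,
\smallskip
\item $\Re\jn(w)\ge\jn(\phi)+\kappa_2|\Im\jn(w)|$,
\smallskip
\item $|\Im\jn(w)|\le\kappa_3:=\Im\jn(w_0)=0.9457\ldots$.
\end{enumerate}
Neither $\kappa_1$ nor $\kappa_2$ can be increased. Equality holds in $(2)$, respectively $(3)$, exactly when $w$ is $\GL$-equivalent to $\phi$, respectively $w_0$.
\end{thm}

Thus we obtain the exact height of the set of values, and the exact angles at its two ends. The angle at $744$ also settles the part of the conjecture on absolute values, which does not follow from the rectangle alone.

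\begin{coro}\label{coro}
For all $w$ we have $\jn(\phi)\le|\jn(w)|<744$. The closure $\K$ of the set of values $\jn(w)$ is convex and is not a polygon. Its projection to the imaginary axis is $[-\kappa_3,\kappa_3]$.
\end{coro}

We do not determine the rest of the boundary of $\K$.

The bounds in \cite{BI} are deduced from a comparison statement \cite[Theorem 4.3]{BI}: the real part should increase when all partial quotients in the negative continued fraction are multiplied by at least $e^{55}$. We show in Remark \ref{counter} that this fails as stated, whatever the factor, and we do not use it. For regular continued fractions a comparison does hold, but it requires a power.

\begin{thm}\label{compare}
Let $\tau=2.777\ldots$ be the constant defined in \eqref{kappa}. Let $w$ and $w'$ have periods $\overline{a_1,\ldots,a_n}$ and $\overline{b_1,\ldots,b_n}$, not necessarily minimal. If $b_r\ge(\phi a_r)^\tau$ for all $r$, then
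$$\Re\jn(w)<\Re\jn(w').$$
If $0<\tau'<\tau$, there is no $M$ for which the condition $b_r\ge Ma_r^{\tau'}$ suffices.
\end{thm}

In Section \ref{prelim} we express the cycle integral through two functions of one real variable. In Section \ref{technical} we add a telescoping term which makes the contribution of every pair of partial quotients non-positive. This is the method of subactions from ergodic optimization (see \cite{Bousch}, and \cite{HJL} for the Gauss map). Unequal pairs are reduced to equal ones by exchanging tails, as in the crossing lemma of Aubry--Mather theory. The numerical input consists of ten values given by a rapidly convergent series. All other decimals in the proof come from evaluating two quartic polynomials and elementary functions. The results above are deduced in Section \ref{values}.

\section{Preliminaries}\label{prelim}

The value $\jn(w)$ is $\Gamma$-invariant, and matrices of determinant $-1$ change it into its complex conjugate \cite[\S2]{kaneko}. We may therefore take $w=[\overline{a_1,\ldots,a_n}]$ with $n$ even. With indices modulo $n$, put
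$$
X_r=[a_r,a_{r+1},a_{r+2},\ldots],\qquad Y_r=[a_r,a_{r-1},a_{r-2},\ldots].
$$
The largest eigenvalue of $\prod_r\left(\begin{smallmatrix}a_r&1\\1&0\end{smallmatrix}\right)$ is $\varepsilon=\prod X_r=\prod Y_r$. We set $\ell=2\log\varepsilon$.

Let $\rho=e^{\pi i/3}$. We use the formula of \cite[Lemma 2.1]{BI}, which rests on an argument from \cite{KZ}; see also \cite[\S3.1]{Mat}, where its terms are grouped by partial quotients. For a modular function $f$ holomorphic on $\H$, it states that
\begin{equation}\label{BI}
\ell f^{nor}(w)=\sum_{(u,\tilde u)}\int_\rho^{\rho^2}f(z)\Big(\frac1{z-u}-\frac1{z-\tilde u}\Big)dz .
\end{equation}
Here $u=(X_r-k)^{\pm1}$ and $\tilde u=-(k+1/Y_{r-1})^{\pm1}$, where $1\le r\le n$, $0\le k<a_r$, and the exponent is $(-1)^{r-1}$.

For $x\ge0$ define, along a horizontal ray,
$$
\Psi(x)=\int_{\rho^2}^{\rho^2-\infty}\frac{j(z)-744}{z-x}\,dz .
$$
The numerator is periodic with mean zero, so the integral converges and $\Psi(\infty)=0$. We define real functions $B$ and $C$ on $[1,\infty]$ by
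$$
C(X)-iB(X)=\Psi(X)-\overline{\Psi(1/X)} .
$$

\begin{lemma}\label{formula}
We have
\begin{align*}
\ell\,(744-\Re\jn(w))&=\sum_{r=1}^n\big(C(X_r)+C(Y_r)\big),\\
\ell\,\Im\jn(w)&=\sum_{r=1}^n(-1)^{r-1}\big(B(X_r)-B(Y_r)\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\psi(x)=\int_\rho^{\rho^2}(j(z)-744)(z-x)^{-1}dz$. On the unit arc $j$ is real and invariant under $z\mapsto-\bar z$. Hence $\psi(-x)=-\overline{\psi(x)}$ and $\psi(1/x)=\overline{\psi(x)}+\psi(0)$, with $\psi(0)$ purely imaginary.

After reindexing, the numbers $u$ and $-\tilde u$ in \eqref{BI} are $(k+1/X_{r+1})^{\pm1}$ and $(k+1/Y_{r-1})^{\pm1}$ with $1\le k\le a_r$. Take $f=j-744$ and note that $\psi(x+1)=\Psi(x)-\Psi(x+1)$. An odd $r$ then contributes
$$
\Psi(1/X_{r+1})-\Psi(X_r)+\overline{\Psi(1/Y_{r-1})}-\overline{\Psi(Y_r)}.
$$
For even $r$ the terms $\psi(0)$ cancel and we get the conjugate of this expression. Collecting the terms in each $X_r$ and $Y_r$ gives the lemma.
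\end{proof}

In particular $\lambda_0:=744-\jn(\phi)=C(\phi)/\log\phi$. Let $Z_1=[3,\overline1]$, $Z_2=[3,3,\overline1]$ and $Z_{k+1}=1+1/Z_k$ for $k\ge2$. Our constants are
\begin{equation}\label{kappa}
\kappa_1=\frac{2C(\infty)+C(2)}{B(2)-B(1)},\quad
\kappa_2=\frac{\sum_{k\ge1}(\lambda_0\log Z_k-C(Z_k))}{\sum_{k\ge1}(B(Z_{2k})-B(Z_{2k-1}))},\quad
\tau=\frac{C(\infty)}{C(\phi)}.
\end{equation}
Both series converge, since $Z_k\to\phi$ geometrically.

\section{Technical lemmas}\label{technical}

The three parts of Theorem \ref{main} correspond to three choices of parameters $(\mu,\lambda)$:
$$
\text{Case 1: }(-1/\kappa_1,\,0),\qquad
\text{Case 2: }(1/\kappa_2,\,\lambda_0/\kappa_2),\qquad
\text{Case 3: }(0,\,\kappa_3).
$$
Put $h(X)=\mu C(X)-\lambda\log X$. Let $x_0=1/\phi$ in Case 2, and $x_0=[0,\overline{1,1,1,1,10,10}]=0.603740\ldots$ in Case 3. Given a function $U$ on $[0,1]$, define
$$
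E_{a,b}(x)=B(X)-B(Y)+h(X)+h(Y)+U(1/X)-U(x),
$$
where $Y=b+x$ and $X=a+1/Y$.

\begin{theorem}\label{key}
In each case there is a continuous function $U$ such that
\begin{equation}\label{keyineq}
E_{a,b}(x)+E_{b,a}(y)\le0
\end{equation}
for all integers $a,b\ge1$ and all $x,y\in[0,1]$. If equality holds and $(a,b)\ne(1,1)$, then $x=y=x_0$, and we are either in Case 2 with $a=b=3$ or in Case 3 with $a=b=10$.
\end{theorem}

The proof needs two lemmas on $B$ and $C$. Put
$$
v=\frac X{X^2+X+1}\in[0,\tfrac13],\qquad g(X)=-\frac{dv}{dX}=\frac{X^2-1}{(X^2+X+1)^2},
$$
and write $B(X)=-\beta(v)$ and $C(X)=(X-1/X)\,v\,\gamma(v)$.

\begin{lemma}\label{approx}
Let
\begin{align*}
P(v)&=15.708+109.2205v+47.534v^2-21.339v^3-4.644v^4,\\
Q(v)&=50.3549+30.608v-10.708v^2-4.993v^3+2.817v^4,
\end{align*}
and let $R$ be $\beta-P$ or $\gamma-Q$. On $[0,\frac13]$ we have $|R|\le0.004$, $|R'|\le0.3$ and $|R''|\le13$. On $[0.02,\frac13]$ we have $|R'|\le0.12$.
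\end{lemma}

\begin{proof}
In the definition of $\Psi$, turn the ray upwards for the positive powers of $q$ and downwards for $q^{-1}$. With $z=-\frac12+it$ and $t_0=\sqrt3/2$ this gives $\Psi(x)=i\int_\R\omega(t)(z-x)^{-1}dt$, where $\omega(t)=e^{2\pi t}$ for $t<t_0$ and $\omega(t)=\sum_{m\ge1}(-1)^mc_me^{-2\pi mt}$ for $t>t_0$. Writing $\delta=t^2-\frac34$, we obtain
$$
\beta'(v)=\int_\R\omega(t)\Re\frac{1-z^2}{(z+\delta v)^2}\,dt,\qquad
\gamma(v)=\int_\R\omega(t)\Im\frac1{z+\delta v}\,dt .
$$
We have $|z+\delta v|\ge|t|$ always, and $|z+\delta v|\ge|z|$ if $|t|\le t_0$. It follows that $|\delta/(z+\delta v)|\le2|t-t_0|$. Moreover the quantities
$$
|\omega(t)|e^{2\pi|t-t_0|},\qquad |1-z^2|\,|z+\delta v|^{-2},\qquad|z+\delta v|^{-1}
$$
are at most $231,\ 3,\ 2$ for $t<t_0$, and at most $1335,\ 2.31,\ 1.155$ for $t>t_0$. Differentiating under the integral sign gives
$$
\frac{|\beta^{(k)}|}{k!}\le\frac{3777\,(k-1)!}{2\pi^k},\qquad
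\frac{|\gamma^{(k)}|}{k!}\le\frac{2004\,k!}{2\pi^{k+1}}.
$$
For $k=5,6,7$ both bounds are below $150$, $240$, $540$ respectively.

Termwise integration expresses $\Psi$ through the exponential integral $\mathrm E_1$:
$$
\Psi(x)=\sum_{m\ne0}c_m(-e^{-\pi\sqrt3})^m\,e^{s_m}\mathrm E_1(s_m),\qquad s_m=\pi m\big(\sqrt3+(2x+1)i\big).
$$
Since $c_m\le e^{4\pi\sqrt m}$ for $m\ge1$ \cite{BP}, the terms with $m>10$ contribute less than $10^{-7}$. The series and the relation $\gamma(\frac13)=3\Re\Psi'(1)$ give the following values, to within $3\cdot10^{-5}$.
$$
\begin{array}{c|ccccc}
X&\infty&10&4&2&1\\
v&0&10/111&4/21&2/7&1/3\\\hline
\beta&15.70796&25.91753&38.08287&50.26548&56.54867\\
\gamma&50.35486&53.02197&55.76567&58.12822&59.21763
\end{array}
$$
Hence $|R|\le10^{-4}$ at these five nodes.

Write $R=R_0+\Pi R_1$, where $R_0$ is the quartic interpolating $R$ at the nodes and $\Pi$ is the monic quintic vanishing there. The Lebesgue constant of the nodes is less than $3$. So $|R_0|\le3\cdot10^{-4}$, and Markov's inequalities give $|R_0'|\le0.029$ and $|R_0''|\le0.87$. As $R_1$ is a fifth divided difference, $|R_1|\le150$, $|R_1'|\le240$ and $|R_1''|\le1080$. Finally $|\Pi|\le2.3\cdot10^{-5}$, $|\Pi'|\le0.00164$ and $|\Pi''|\le0.075$ on $[0,\frac13]$, and $|\Pi'|\le0.00056$ on $[0.02,\frac13]$. The product rule finishes the proof.
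\end{proof}

\begin{lemma}\label{shape}
Put $H(X)=XC'(X)$.
\begin{enumerate}[(i)]
\item On $[1,2]$ we have $130.6\,g\le B'\le133.3\,g$.
\item On $[2,\infty)$ we have $B'>0$ and $-220/X^3\le B''<0$. The function $XB'(X)$ decreases on $[4,\infty)$.
\item On $[1,\infty)$ the function $H$ is positive and decreasing, and $C(X)\ge(1-1.155/X)\,C(\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $B'=\beta'(v)g$, so (i) follows from Lemma \ref{approx}. That lemma also gives $108<\beta'(0)<110$ and $0<\beta''<109$. For $X\ge2$ we have $0<-g'\le2v^3$, $g\le v^2$ and $Xv\le1-v$. Hence $0<-B''\le v^3(220+327v)\le220/X^3$. Since $Xg(X)$ decreases for $X\ge4$, we get (ii).

Next, $H/v=(1+3v)\gamma-(1-3v)(1+v)\gamma'$. This is positive at $v=0$. It increases with $v$, because $\gamma,\gamma'>0>\gamma''$. The last claim follows from $\gamma\ge\gamma(0)=C(\infty)$ and $(X-1/X)v\ge1-1.155/X$.
\end{proof}

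From now on, values at specific points are computed with $P,Q$ in place of $\beta,\gamma$. For example, to within $0.02$,
$$
\begin{array}{c|cccccccc}
X&1&2&2.5&3&3.5&4&5&6\\\hline
B'&0&8.00&7.13&6.04&5.06&4.25&3.07&2.29\\
H&39.48&29.61&24.24&19.99&16.71&14.16&10.57&8.24
\end{array}
$$
By Lemma \ref{approx}, the error in $B'(X)$ is at most $0.12\,g(X)$, and the error in $B(X)-B(Y)$ is at most $0.12\,|v(X)-v(Y)|$, as long as $X,Y\le40$. The error in $C(X)-\lambda_0\log X$ is at most $0.004(1+0.65\log X)$, and at most $0.01|X-\phi|$ on $[1,2]$. All inequalities below allow for these errors. In particular
$$
|\kappa_1-19.99|<0.03,\qquad|\kappa_2-8.036|<0.03,\qquad|\kappa_3-0.94575|<0.0011,
$$
and $|\lambda_0-37.675|<0.003$.

\subsection{Proof of Theorem \ref{key}}

\subsubsection{Construction of $U$}
Let $\Phi(x)=(1+x)/(2+x)$. With $Y=1+x$ and $X=1+1/Y$, put $p(x)=B(X)-B(Y)+h(X)+h(Y)$. Then $E_{1,1}=p+U\circ\Phi-U$, and $-p'=F+G$ where
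$$
F=B'(Y)+B'(X)/Y^2,\qquad G=h'(X)/Y^2-h'(Y).
$$
Lemma \ref{shape}(i) and the identity $g(X)/Y^2=(2Y+1)/(3Y^2+3Y+1)^2$ give $7.99\le F\le11$ for $x\in[0,1]$, and $F\ge10.18$ for $x\in[\frac14,\frac23]$. The function $Xh'(X)=\mu H(X)-\lambda$ is monotone, which gives the following bounds for $G$.
\begin{itemize}
\item In Case 1, $Xh'\in[-1.98,-1.47]$ on $[1,2]$, so $0.4\le G\le1.3$.
\item In Case 2, $Xh'\in[-1.01,0.23]$ on $[1,2]$. So $G\ge-0.74$, and $G\ge-0.55$ for $x\ge\frac14$. For $x\le x_0$ we have $Y\le\phi\le X$, so $G\le-\phi h'(\phi)/2\le0.22$.
\item In Case 3, $G=\lambda/(2+x)$.
\end{itemize}
In Cases 1, 2, 3 respectively let
$$
L(x)=0,\qquad L(x)=4\big(x_0-\min(x,\tfrac34)\big),\qquad L(x)=\max(x_0-x,0).
$$
The function $p+L\circ\Phi-L$ is strictly decreasing, and it has a zero $x_1$, located as follows. In Case 1, $p(0)=2C(\infty)/\kappa_1>5$ and $-0.46<p(\frac12)<-0.45$, so $x_1<\frac12$. In Case 2, $x_1=x_0$. In Case 3, put $\xi=\Phi(1/w_0)=0.52359\ldots$. Then $\Phi(\xi)=x_0$ and $0.143<p(\xi)<0.148$, so $\xi<x_1<\xi+0.01$.

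Define
$$
U=L\ \text{ on }[x_1,1],\qquad U=p+U\circ\Phi\ \text{ on }[0,x_1].
$$
The recursion terminates in Cases 1 and 3. In Case 2 it means $U=\sum_{k\ge0}p\circ\Phi^k$ on $[0,x_1]$. The function $U$ is continuous, piecewise $C^1$ and non-increasing. By construction $E_{1,1}\le0$, with equality on $[0,x_1]$.

By symmetry it remains to treat $a\le b$ with $b\ge2$. We put
$$
\Theta(X)=B(X)+h(X)+U(1/X),\qquad t=\frac1{b+x},\qquad t'=\frac1{a+y}.
$$

\subsubsection{Case 1}
The left side of \eqref{keyineq} equals $\sigma_a(t,y)+\sigma_b(t',x)$, where
$$
\sigma_a(t,y)=\Theta(a+t)-B(a+y)+h(a+y)-U(y).
$$
Here $U=\max(p,0)$ and $8.3\le-p'\le12.3$. Thus $U(y)\ge8.3\max(0.44-y,0)$, and so $B(a+y)+U(y)\ge B(a+0.44)$ for $a\ge2$. For $X\ge2$ we also have $U(1/X)\le U(0)-8.3/X$, while Lemma \ref{shape}(iii) gives $h(X)\le-U(0)/2+2.92/X$. Hence for $a\ge2$ and $t\le\frac12$,
\begin{equation}\label{sigma}
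\sigma_a(t,y)\le0.06B'(a)+\frac{2.92}a-\frac{5.38}{a+1/2}<0 .
\end{equation}
Indeed, the middle term is below $-0.19$ for $a=2,3$, and $aB'(a)\le17.1$ for $a\ge4$. This settles $a,b\ge2$.

Let $a=1$, so that $t\le\frac12\le t'$. We have $\Theta'(1+s)\ge130.6\,g(1+s)-1.98/(1+s)$. This minorant is increasing with positive mean on $[0,\frac12]$, and exceeds $5.9$ on $[\frac12,1]$. Therefore
$$
\sigma_1(t,y)=E_{1,1}(y)-\int_t^{t'}\Theta'(1+s)\,ds\le-5.9\,(t'-\tfrac12).
$$
For $s\ge\frac12$ we have $\Theta'(b+s)\le B'(b+\frac12)+12.3/(b+\frac12)^2$. This is below $5.9$ if $b\ge4$, and below $6.1$ if $b=3$. In both cases \eqref{sigma}, applied to $\sigma_b(\frac12,x)$, gives strict inequality in \eqref{keyineq}. For $b=2$ we use $U(\frac13)\le1.6$ and get
\begin{align*}
\sigma_1(t,y)+\sigma_2(t',x)&\le0.06B'(2)+\tfrac12\big(B'(\tfrac52)-5.9\big)+h(\tfrac52)+h(2)+U(\tfrac13)\\
&\le0.49+0.62-1.54-1.24+1.6<0.
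\end{align*}

\subsubsection{Cases 2 and 3, equal partial quotients}
On $[0,x_1]$ we have $-U'(x)=F+G-U'(\Phi(x))/(2+x)^2$, and $\Phi(x)\ge\frac12$. In Case 2 this gives $9.4\le-U'\le15$ on $[0,x_1]$, and $-U'\ge11$ on $[\frac14,x_1]$. In Case 3 it gives $F+G\le-U'\le15$ on $[0,x_1]$, and $-U'\le11.7$ on $[\frac14,x_1]$. The table of $H$ shows that $-0.9\le h'<0$ on $[2,\infty)$. Hence, in both cases,
\begin{equation}\label{theta}
\Theta'(X)=B'(X)+h'(X)+\vartheta/X^2\quad\text{with }8\le\vartheta\le15\qquad(X\ge2),
\end{equation}
and for $b\ge2$
\begin{equation}\label{slope}
h'(b+x)-U'(x)\ge\begin{cases}7.99&\text{on }[0,x_1],\\10.1&\text{on }[\frac14,x_1].\end{cases}
\end{equation}

We apply these bounds to the derivative
$$
E_{a,b}'(x)=h'(Y)-U'(x)-B'(Y)-\Theta'(X)/Y^2 .
$$
If $a=b\ge3$, then $B'(Y)+\Theta'(X)/Y^2<7$. So $E_{a,a}$ is strictly increasing on $[0,x_1]$. If $b=2$ and $a\le2$, then $\Theta'(X)\le10.3$. As $B'(\frac94)<7.65$, the derivative is positive on $[\frac14,x_1]$. On $[0,\frac14]$ it is at least $-0.03-10.3/Y^2$. Therefore
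\begin{equation}\label{two}
\max_{[0,x_1]}E_{a,2}\le\max\big(E_{a,2}(\tfrac14)+0.58,\ E_{a,2}(x_1)\big)\qquad(a=1,2).
\end{equation}
Since $Yh'(Y)\le-0.9$ for $Y\ge2$ and $\Theta'\ge-1.01$, we also have
\begin{equation}\label{right}
E'_{a,b}(x)<-U'(x)-B'(b+x)\qquad(b\ge2).
\end{equation}

Put $m_a=\max_{[0,1]}E_{a,a}$ and $e(a)=E_{a,a}(x_0)$. Regarding $a\ge2$ as a real variable, we get from \eqref{theta} and Lemma \ref{shape} that
$$
a\,e'(a)\le\frac{220x_0}{a^2}+\frac{15}a-\big(\lambda-\mu H(a)\big)\frac{2a^2+ax_0}{a^2+ax_0+1}.
$$
The right side decreases with $a$. It is negative at $a=6$ in Case 2, and at $a=14$ in Case 3. So $e$ decreases beyond these points.

In Case 2 the definition of $\kappa_2$ says that $e(3)=0$. We compute
$$
\begin{array}{cccccccc}
e(2)&e(4)&e(5)&e(6)&E_{2,2}(\frac14)&E_{1,2}(\frac14)&E_{1,2}(x_0)&E_{2,1}(x_0)\\\hline
-0.025&-0.28&-0.79&-1.40&-1.28&-11.59&-10.32&10.21
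\end{array}
$$
The error is below $0.01$ in the first entry and below $0.04$ in the others. As $B'(\frac{15}4)>4$, inequality \eqref{right} shows that $E_{a,b}$ is strictly decreasing on $[x_0,1]$ for $b=2,3$. For $a\ge4$ it gives $m_a\le e(a)+0.132\,(4-B'(a+\frac34))$. Consequently
\begin{equation}\label{m2}
m_2<0,\qquad m_3=0,\qquad m_4<0,\qquad m_a<-0.5\quad(a\ge5),
\end{equation}
and $E_{3,3}$ vanishes only at $x_0$.

In Case 3, Lemma \ref{formula} for $w_0$ gives $e(10)+E_{1,1}(1/w_0)+E_{1,1}(\xi)=0$, so $e(10)=0$. By \eqref{right}, $E_{a,a}$ is strictly decreasing on $[x_0,1]$. The interval $[x_1,x_0]$ has length less than $0.081$, and on it $E_{a,a}'\ge1-d_a$, where
$$
d_a=B'(a+\tfrac12)+\frac\lambda{a+1/2}+\frac{B'(a)+15/a^2}{(a+1/2)^2}.
$$
For $a\ge10$ we have $d_a<0.97$, so $E_{a,a}$ has its only maximum at $x_0$. For $3\le a\le9$ we get $m_a\le e(a)+0.081(d_a-1)$. The same holds for $a=2$, by \eqref{two} and $E_{2,2}(\frac14)<-1.93$. The values are as follows.
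$$
\begin{array}{c|cccccc}
a&2&3&4&5&6&7\\\hline
e(a)&-1.965&-1.403&-0.871&-0.507&-0.281&-0.152\\
d_a\le&9.4&5.97&4.07&2.94&2.23&1.74\\
m_a\le&-1.27&-0.99&-0.6&-0.33&-0.17&-0.08
\end{array}
$$
$$
\begin{array}{c|ccccccc}
a&8&9&10&11&12&13&14\\\hline
e(a)&-0.0760&-0.0211&0&-0.0016&-0.0193&-0.0480&-0.0845\\
d_a\le&1.4&1.16\\
m_a\le&-0.04&-0.006&0&-0.0004&-0.017&-0.04&-0.08
\end{array}
$$
To bound the errors we apply the rules above to $e(a)-e(10)$, pairing the corresponding terms of $U$. The error is then below $0.01$ in the first table and below $0.002$ in the second. In the closest case, $a=11$, the $v$-intervals have total length less than $0.008$ and the coefficient of $\lambda$ is less than $0.18$ in absolute value. So that error is below $0.0012$.

This proves the theorem for $a=b$. It also shows that $m_a\le-0.017$ for all $a\ge12$ in Case 3.

\subsubsection{Cases 2 and 3, distinct partial quotients}
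Let $a<b$, so that $\frac1{b+1}\le t\le t'\le\frac1a$. Exchanging $t$ and $t'$ gives
$$
E_{a,b}(x)+E_{b,a}(y)=E_{a,a}(y)+E_{b,b}(x)+\Delta,\qquad
\Delta=\int_t^{t'}\big(\Theta'(b+s)-\Theta'(a+s)\big)ds .
$$
We show that the right side is negative.

Suppose first that $a\ge2$. Since $B'+\mu C'$ is decreasing on $[2,\infty)$, \eqref{theta} gives $\Delta\le\lambda/a^2+7/a^3$. This is less than $-m_a-m_b$ if $a\ge4$ in Case 2, and if $a\ne9,10$ in Case 3. For the four remaining values of $a$, and $0\le s\le1/a$, \eqref{theta} and Lemma \ref{shape}(ii) give
$$
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\text{Case 2}}&\multicolumn{2}{c}{\text{Case 3}}\\
a&2&3&9&10\\\hline
\Theta'(a+s)\ge&7.9&5.4&1.09&0.90\\
\Theta'(b+s)\le&7.8&5.2&1.01&0.84
\end{array}
$$
In Case 2 we used $\vartheta\ge11$ on $[2,4]$. In Case 3 we used that $XB'(X)-\lambda+15/X$ decreases. Hence $\Delta\le0$, which suffices because $m_a+m_b<0$.

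Now let $a=1$, so that $t\le\frac12\le t'$. We have
\begin{equation}\label{minor}
B'(1+s)+h'(1+s)\ge130.6\,g(1+s)-\frac{1.01}{1+s},
\end{equation}
and the term $U(1/X)$ only increases $\Theta'$. The right side of \eqref{minor} is at least $6.56$ on $[\frac12,1]$ and is increasing on $[0,\frac12]$. Its means over $[0,\frac12]$, $[\frac15,\frac12]$, $[\frac14,\frac12]$ exceed $3.75$, $5.28$, $5.56$ respectively. By \eqref{theta}, $\Theta'(b+s)\le3.7$ for $b\ge5$ and $\Theta'(4+s)\le5.2$. Hence $\Delta<0$ for $b\ge4$.

Let $b=3$, so that $\frac14\le t\le\frac13$. Then $\Theta'(3+s)\le6.96+h'(3+s)$ for $s\ge t$. In Case 3 this gives $\Delta\le1.4/4+0.4/2<-m_3$. In Case 2 we have $h'(3+s)\le-0.54$, and the term $U(1/X)$ contributes $\frac13$ to $\int_{1/3}^{1/2}\Theta'(1+s)\,ds$. Thus $\Delta\le0.86/4-\frac13<0$.

Let $b=2$, in Case 3. The difference $B'(2+s)-B'(1+s)$ is at most $1.5$, $0$, $-1$ on $[\frac13,\frac12]$, $[\frac12,\frac23]$, $[\frac23,1]$ respectively. Adding
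$$\frac{\lambda}{(1+s)(2+s)}+\frac{11.7}{(2+s)^2}$$
gives a positive majorant of the integrand of $\Delta$. Its integral over $[\frac13,1]$ is less than $1.18$, so $\Delta<-m_2$.

Finally let $b=2$, in Case 2. Here we argue directly. By \eqref{two}, \eqref{right} and the table, $E_{1,2}$ is largest at $x_0$. For $y\le x_0$ we have $E_{2,1}(y)=\Theta(2+t')-\Theta(1+t')$ with $t'\ge x_0$. This decreases with $t'$, because
$$\Theta'(2+s)\le9.1<6.56+\tfrac{11}4\le\Theta'(1+s)\qquad(x_0\le s\le1).$$
For $y\ge x_0$ we have $E_{2,1}'(y)\le4-B'(1+y)<0$. Hence
$$E_{1,2}(x)+E_{2,1}(y)\le E_{1,2}(x_0)+E_{2,1}(x_0)<0 .$$
This completes the proof of Theorem \ref{key}.\qed

\section{Values of the modular invariant}\label{values}

\begin{proof}[Proof of Theorem \ref{main}]
We split the period into pairs. The terms in $U$ telescope, so Lemma \ref{formula} gives
\begin{multline}\label{sum}
\ell\,\Big(\Im\jn(w)+\mu\big(744-\Re\jn(w)\big)-\lambda\Big)\\
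=\sum_{r\text{ odd}}\Big(E_{a_r,a_{r+1}}(1/X_{r+2})+E_{a_{r+1},a_r}(1/Y_{r-1})\Big).
\end{multline}
By Theorem \ref{key} every summand is non-positive. Applying this to $w$ and to $-w$, whose value is the complex conjugate, we obtain the three inequalities in weak form.

If all $a_r$ equal $1$, then (2) is an equality and (1) and (3) are strict. Otherwise some pair differs from $(1,1)$. Then \eqref{sum} is negative in Case 1. It is negative in Case 2 as well, since no $X_r$ equals $\phi$. In Case 3 it can vanish only if $X_r=[10,10+x_0]=w_0$ for some $r$. This proves the statements on equality.

For $w=[\overline{N,N,1,1}]$ and $N\to\infty$, the two sums in Lemma \ref{formula} tend to twice the numerator and twice the denominator of $\kappa_1$ in \eqref{kappa}. For the period consisting of $3,3$ and $2k$ ones, with $k\to\infty$, the same holds for $\kappa_2$, once $\lambda_0\ell$ is subtracted from the first sum and its sign is changed. Here we use dominated convergence, since the $X_r$ and $Y_r$ approach $\phi$ geometrically along a run of ones. Hence $\kappa_1$ and $\kappa_2$ are optimal.
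\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The first claim follows from Theorem \ref{main} and $\Re z\le|z|\le|\Re z|+|\Im z|$.

Concatenate $k$ copies of one even period and $k'$ copies of another. The functions $B$, $C$ and $\log$ are Lipschitz on $[1,\infty)$. So $\ell$ and the sums in Lemma \ref{formula} are additive up to an error bounded independently of $k$ and $k'$. Letting $k,k'\to\infty$ with a prescribed ratio shows that $\K$ is convex. Its projection is then given by Theorem \ref{main}(3).

Suppose that $\K$ is a polygon. Since $\kappa_2$ is optimal, some $z\in\K$ with $\Im z>0$ gives equality in (2). Along a sequence of $w$ with $\jn(w)\to z$, the sum \eqref{sum} in Case 2 is $o(\ell)$. A pair with an entry at least $5$ contributes less than $-0.09$ to it, by \eqref{m2} and $\Delta\le0.41$. Fix $k$. By Theorem \ref{key} and compactness, every pair other than $(1,1)$ contributes less than a negative constant depending on $k$, unless it is followed by $k$ pairs $(1,1)$. As $k$ is arbitrary and $n=O(\ell)$, only $o(\ell)$ pairs differ from $(1,1)$. Each such pair, and each run of pairs $(1,1)$, contributes $O(1)$ to $\ell\Im\jn(w)$. Thus $\Im z=0$, a contradiction.
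\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
We may assume that $n$ is even. By Lemma \ref{shape}, $C$ is increasing. We claim that $\sum C(X_r)\ge nC(\phi)$, and likewise for the $Y_r$. As in \cite[\S4.4]{BHI}, we match each $X_r<\phi$ with $T=X_{r+1}>\phi$, so that $X_r=1+1/T$. On $[\phi,4]$ the function $C(T)+C(1+1/T)$ is increasing, since $(T+1)H(T)>H(1)$ there by the table of $H$. For $T\ge4$ we have $C(T)>39>2C(\phi)$. So each matched pair contributes at least $2C(\phi)$, and the claim follows.

Comparing matrices entrywise gives $\varepsilon\le\prod(\phi a_r)$. By Lemma \ref{formula},
$$
744-\Re\jn(w)\ge\frac{nC(\phi)}{\sum\log(\phi a_r)}\ge\frac{nC(\infty)}{\sum\log b_r}>744-\Re\jn(w').
$$

Now let $0<\tau'<\tau$ and $M$ be given. Choose an integer $K\ge M$ with $C(K)>\tau'C(\phi)$. Let $w$ and $w'$ have the periods $(1,\ldots,1,N)$ and $(K,\ldots,K,\lceil KN^{\tau'}\rceil)$, of even length $n$. The first sum in Lemma \ref{formula} is $2nC(\phi)+O(1)$ for $w$, uniformly in $N$. For $w'$ it is at least $2nC(K)$. Fix a large $n$ and let $N\to\infty$. The length for $w'$ divided by the length for $w$ tends to $\tau'$. Hence $\Re\jn(w')<\Re\jn(w)$ for large $N$.
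\end{proof}

\begin{remark}\label{counter}
For $f=j$, Theorem 4.3 of \cite{BI} asserts that $\Re\jn(w)<\Re\jn(w')$ whenever the negative continued fractions of $w$ and $w'$ have periods $(a_1,\ldots,a_n)$ and $(b_1,\ldots,b_m)$ with $m\mid n$ and $b_r\ge Ma_r$, where $M=e^{55}$. For any $M\ge1$, fix $w'$ with period $(N)$, where $N\ge3M$, and let $w$ have period $(2,\ldots,2,3)$ of length $n$. The hypotheses hold. But $w$ is $\GL$-equivalent to $[\overline{n,1}]$, so $\Re\jn(w)\to744$ as $n\to\infty$ by Lemma \ref{formula}, whereas $\Re\jn(w')<744$. The two bounds that \cite{BI} deduces for $j$ are true, and they are contained in Theorem \ref{main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ben} P. Bengoechea, \emph{Cycle integrals of the $j$-function on Markov geodesics}, Comment. Math. Helv. (2022), doi:10.4171/CMH/535.

\bibitem{BHI} P. Bengoechea, S. Herrero, \"O. Imamo\=glu, \emph{Real part of cycle integrals and conjectures of Kaneko}, arXiv:2505.14500.

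\bibitem{BI} P. Bengoechea, \"O. Imamo\=glu, \emph{Values of modular functions at real quadratics and conjectures of Kaneko}, Math. Ann. 377 (2020). Statements and numbering refer to arXiv:1812.07418.

\bibitem{Bousch} T. Bousch, \emph{Le poisson n'a pas d'ar\^etes}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 489--508.

\bibitem{BP} N. Brisebarre, G. Philibert, \emph{Effective lower and upper bounds for the Fourier coefficients of powers of the modular invariant $j$}, J. Ramanujan Math. Soc. 20 (2005), 255--282.

\bibitem{DIT} W. Duke, \"O. Imamo\=glu, \'A. T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. (2) 173 (2011), 947--981.

\bibitem{HJL} Y. Huang, O. Jenkinson, Z. Li, \emph{Ergodic optimization for Gauss's continued fraction map}, arXiv:2512.21394.

\bibitem{kaneko} M. Kaneko, \emph{Observations on the `values' of the elliptic modular function $j(\tau)$ at real quadratics}, Kyushu J. Math. 63 (2009), 353--364.

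\bibitem{KZ} W. Kohnen, D. Zagier, \emph{Modular forms with rational periods}, in: Modular Forms (R. A. Rankin, ed.), Ellis Horwood, Chichester, 1984, 197--249.

\bibitem{Mat} T. Matsusaka, \emph{Distribution of Kaneko's val function}, arXiv:2609.00560.

\end{thebibliography}
\end{document}
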